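\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sh}{\mathcal S}
\DeclareMathOperator{\PSS}{PSS}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\pr}{pr}

\title[The shadow bound via a mapping cone]{The shadow bound for Lagrangian spectral numbers via a mapping cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bisgaard's theorem that the spectral numbers of the two ends of an elementary monotone Lagrangian cobordism differ by at most its shadow. For a suitable Hamiltonian, the Floer complex of the cobordism is the cone of a filtered map between the Floer complexes over its ends. The theorem follows from one matrix entry of the equation saying that PSS is a chain map.
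\end{abstract}
\maketitle

\section{Introduction}
A monotone Lagrangian cobordism with two ends identifies the quantum homologies of these ends, by a theorem of Biran and Cornea \cite{BC13}. Bisgaard \cite{Bis} made this quantitative: the identification moves the spectral numbers of Leclercq and Zapolsky \cite{LZ} by no more than the shadow of the cobordism, an area introduced by Cornea and Shelukhin \cite{CS}. His proof goes through a theory of spectral invariants for the cobordism itself. The purpose of this note is to obtain the same inequality directly, from one Floer complex and one chain map.

\subsection{Setting and notation}
The symplectic manifold $(M,\omega)$ is connected, and is closed or convex at infinity. We put $\tilde M=\R^2\times M$ and $\tilde\omega=dx\wedge dy\oplus\omega$, and write $\pi:\tilde M\to\R^2$ for the projection. Fix $\tau>0$. A Lagrangian $K$ is called \emph{monotone} if the area of every disc with boundary on $K$ is $\tau$ times its Maslov index, and the minimal Maslov number satisfies $2\le N_K\le\infty$. The set of closed connected monotone Lagrangians in $M$ is $\mathcal L_\tau$. All counts are modulo $2$, and gradings are suppressed.

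\section{Main results}
Let $L,L'\in\mathcal L_\tau$ and let $V:L'\rightsquigarrow L$ be an elementary Lagrangian cobordism. It induces an isomorphism $\Phi_V:QH(L)\to QH(L')$. These notions are recalled in Section \ref{sec:cob}, and the spectral numbers $l_L$ in Section \ref{sec:spec}.

\begin{definition}[\cite{CS}]
Let $U$ be the union of the unbounded components of $\R^2\setminus\pi(V)$. The \emph{shadow} $\Sh(V)$ is the area of $\R^2\setminus U$.
\end{definition}

\begin{theorem}[Bisgaard \cite{Bis}]\label{thm:main}
For every non-zero $\alpha\in QH(L)$ and every $\phi\in\widetilde{\Ham}(M,\omega)$,
\[
|l_L(\alpha,\phi)-l_{L'}(\Phi_V(\alpha),\phi)|\le\Sh(V).
\]
\end{theorem}

We deduce this from a statement about chains.

\begin{proposition}\label{prop:main}
Let $\epsilon>0$ and let $H\in C_c^\infty([0,1]\times M)$ be non-degenerate for both $L$ and $L'$. For generic auxiliary data there is a chain map $\Psi:CF(H:L)\to CF(H:L')$ which raises action by at most $\Sh(V)+\epsilon$ and satisfies
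\[
\Psi_*\circ\PSS_L=\PSS_{L'}\circ\,\Phi_V.
\]
\end{proposition}

To find $\Psi$ we add to $H$ a function $h$ on $\R^2$ which has a maximum along one end of $V$ and a minimum along the other, and which leaves no chords in between. The Floer differential of $V$ is then triangular, and $\Psi$ is its off-diagonal entry. The action shift is the difference between the two critical values of $h$.

\begin{remark}
The proof in \cite{Bis}, the only one we know of, constructs continuation isomorphisms for $V$, a PSS isomorphism together with its inverse, and Hofer-continuous spectral invariants of $V$. It then deforms $V$ and compares two Hamiltonians, using the bottleneck and automatic transversality results of \cite{BC14}. We need none of these constructions, and we replace the results from \cite{BC14} by an application of Stokes' theorem (Lemma \ref{lem:stokes}). We keep from \cite{Bis} the use of Hamiltonians $h+H$ and the idea of recognizing the PSS map of an end inside a fiber of $\pi$.
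\end{remark}

\begin{remark}
Reading off a chain map from the triangular differential of a cobordism is a method of Biran and Cornea \cite{BC13,BC14}, who also consider perturbations of opposite type on different ends. It was combined with shadow estimates in \cite{BCS} by means of weakly filtered $A_\infty$-modules, and \cite{AIL} gives a sheaf-theoretic counterpart in cotangent bundles. Our construction of $h$ is a variant of the planar rearrangement in \cite{CS}. Lemma \ref{lem:stokes} is modeled on the integrated maximum principle of Abouzaid and Seidel \cite{AS}.
\end{remark}

\section{Preliminaries on Lagrangian spectral invariants}\label{sec:spec}
Let $K\in\mathcal L_\tau$ and let $G$ be a compactly supported Hamiltonian which is \emph{non-degenerate}, that is, $\phi_G^1(K)\pitchfork K$. Our sign convention is $\omega(X_G,\cdot)=-dG$. A \emph{chord} is a time-one orbit of $X_G$ with endpoints on $K$. On $Z=\R\times[0,1]$ consider the equation
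\begin{equation}\label{eq:floer}
\partial_su+J_{s,t}(u)\big(\partial_tu-\chi(s)X_{G_t}(u)\big)=0,\qquad u(\partial Z)\subset K,
\end{equation}
where the $J_{s,t}$ are compatible almost complex structures. We use three kinds of solutions:
\begin{itemize}
\item \emph{discs}, for which $\chi\equiv0$ and $J_{s,t}=J$;
\item \emph{Floer strips}, for which $\chi\equiv1$ and $J_{s,t}=J_t$;
\item \emph{PSS strips}, for which $\chi$ is non-decreasing, equal to $0$ for $s\le0$ and to $1$ for $s\ge1$, and $J_{s,t}$ tends to $J$ at $-\infty$ and to $J_t$ at $+\infty$, in $C^\infty$ and faster than any exponential.
\end{itemize}
Solutions are required to converge at each end of $Z$: to a point of $K$ if $\chi=0$ there, and to a chord if $\chi=1$ there. The convergence is then exponential, with all derivatives.

Fix a Morse function and a metric on $K$. A \emph{string of pearls} is a negative gradient line which issues from a critical point and is interrupted by finitely many non-constant discs $u$, each entered at $u(-\infty)$ and left at $u(+\infty)$. A \emph{pearly trajectory} is a string which ends at a critical point. A \emph{PSS trajectory} consists of a PSS strip $u$ and a string which ends at $u(-\infty)$. By a \emph{trajectory} we mean either of these or a Floer strip. The data are \emph{regular} if the spaces of trajectories of virtual dimension at most one, including those with gradient segments of length zero, are cut out transversally.

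Let $\Gamma\subset\R$ be a cyclic group containing $\omega(\pi_2(M,K))$, and let $\Lambda=\Z_2[\Gamma]$. This is a ring of Laurent polynomials unless $\Gamma=0$. The pearl complex $QC(K)$ is the free $\Lambda$-module on the critical points. The Floer complex $CF(G:K)$ is spanned over $\Z_2$ by pairs $(\gamma,A)$, where $\gamma$ is a chord which is contractible relative to $K$, and $A\in\R$ is congruent modulo $\Gamma$ to the area of a capping of $\gamma$. The \emph{action} of $(\gamma,A)$ is $\int_0^1G_t(\gamma(t))\,dt-A$, and that of a chain is the largest action of its terms. Counting rigid pearly trajectories, Floer strips and PSS trajectories, while recording their areas, defines respectively a map $d$ on $QC(K)$, a map $\partial$ on $CF(G:K)$, and a map $P:QC(K)\to CF(G:K)$.

\begin{theorem}[\cite{Oh,BC07,BC09,Zap}]\label{thm:std}
Generic data are regular. For regular data these counts are finite, $\partial$ decreases action, and
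\[
d^2=0,\qquad\partial^2=0,\qquad\partial P=Pd.
\]
\end{theorem}

The second assertion is proved by Gromov compactness and gluing, and closedness of $K$ serves only to keep all trajectories in a fixed compact set. As in \cite{BC13}, it therefore applies to a monotone cobordism once this property and regularity are known. We verify both in Proposition \ref{prop:reg}.

The homology of $d$ is $QH(K)$, and $P$ induces an isomorphism $\PSS_K$. The number $l_K(\alpha,G)$ is the infimum of the actions of the cycles representing $\PSS_K(\alpha)$. By \cite{LZ}, for $\alpha\ne0$ it is finite, independent of the auxiliary data, and $1$-Lipschitz in $G$ for the uniform norm. It thus extends to all $G$. For normalized $G$ it depends only on the class $\phi\in\widetilde{\Ham}(M,\omega)$ generated by $G$, and is written $l_K(\alpha,\phi)$. Enlarging $\Gamma$ replaces the complexes by direct sums of shifted copies, so it does not change the spectral numbers of the original classes.

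\section{Preliminaries on Lagrangian cobordism}\label{sec:cob}
\begin{definition}
An \emph{elementary Lagrangian cobordism} $V:L'\rightsquigarrow L$ is a connected monotone Lagrangian $V\subset\tilde M$ such that, for some square $Q_0=(-r,r)^2$, the part of $V$ over $\overline{Q}_0$ is compact and
\[
V\setminus\pi^{-1}(Q_0)=\big((-\infty,-r]\times\{0\}\times L\big)\cup\big([r,\infty)\times\{0\}\times L'\big).
\]
\end{definition}

We use the same group $\Gamma\supset\tilde\omega(\pi_2(\tilde M,V))$ for $V$, $L$ and $L'$. For $c\in\R$, an object lies \emph{over $c$} if it is contained in the fiber $\pi^{-1}(c,0)$.

The pearl complex $(QC(V,\partial V),d_V)$ of \cite[\S5.1]{BC13} and \cite{Sin} is defined by generic data of the following form, which are regular. The almost complex structure is $i\oplus J$ outside $Q_0\times M$. On the two ends the metric is a product, and the Morse function is the sum of a function $\sigma(x)$ and a Morse function on $L$ or $L'$. The only critical points of $\sigma$ are two non-degenerate maxima $p<-r$ and $p'>r$. Discarding the generators which do not lie over $p$, respectively $p'$, gives chain maps
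\[
j:QC(V,\partial V)\to QC(L),\qquad j':QC(V,\partial V)\to QC(L').
\]
The induced maps on homology do not depend on the data, and they are isomorphisms by \cite[Theorem 2.2.2 and Lemma 5.1.2]{BC13}. The map in Theorem \ref{thm:main} is, by definition,
\[
\Phi_V=j'_*\circ j_*^{-1}.
\]

\section{Proofs of results}
We first derive the theorem from Proposition \ref{prop:main}, which is proved in Section \ref{sec:proof}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H$ be non-degenerate for $L$ and $L'$. If a cycle $c$ represents $\PSS_L(\alpha)$, then $\Psi(c)$ represents $\PSS_{L'}(\Phi_V(\alpha))$. Taking the infimum over $c$ and letting $\epsilon\to0$ gives
\[
l_{L'}(\Phi_V(\alpha),H)\le l_L(\alpha,H)+\Sh(V).
\]
By continuity this holds for every $H$. The half-turn $(x,y)\mapsto(-x,-y)$ takes $V$ to a cobordism $L\rightsquigarrow L'$ with the same shadow. It carries pearl data to pearl data and exchanges $j$ with $j'$, so the new cobordism induces $\Phi_V^{-1}$. This gives the opposite inequality.
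\end{proof}

\subsection{Floer and PSS trajectories over the cylindrical ends}
Let $R>r$ and set
\[
Q=(-R,R)^2,\qquad p=-R-1,\qquad p'=R+1,\qquad q=R+2.
\]
In this subsection $h\in C^\infty(\R^2)$ is any function with the following two properties.
\begin{enumerate}[(i)]
\item Outside $Q$ we have $h(x,y)=k(x)$, where for some $\theta>0$
\[
k'(x)=-\theta(x-p)\ \text{ for }x\le-R,\qquad k'(x)=\theta(x-q)\ \text{ for }x\ge R.
\]
\item The only time-one orbits of $X_h$ with both endpoints in $\pi(V)$ are the constant orbits $(p,0)$ and $(q,0)$.
\end{enumerate}
Let $H$ be as in Proposition \ref{prop:main} and put $\tilde H=h+H$. The chords of $\tilde H$ on $V$ are the chords of $H$ on $L$, placed over $p$, and those on $L'$, placed over $q$. They are non-degenerate because $\theta\neq0$.

Choose regular data for $L$ and $L'$ with common almost complex structures on $M$. On $V$ take the pearl data of Section \ref{sec:cob}, but alter $\sigma$ to the right of $p'$ so that it has \emph{one more critical point, a non-degenerate minimum at $q$}. For Floer and PSS strips in $\tilde M$ use almost complex structures which equal $i\oplus J_{s,t}$ outside $Q\times M$.\footnote{If $M$ is open, we take the structures on $M$ convex at infinity, and keep those on $\tilde M$ split also outside $\R^2\times M_0$ for a large compact convex domain $M_0$. The usual maximum principle confines the $M$-component of every solution to the interior of $M_0$.}

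Write a solution of \eqref{eq:floer} for $(V,\tilde H)$ as $u=(x,y,v)$. Wherever $(x,y)\notin Q$ we have
\begin{equation}\label{eq:plane}
\partial_sx+\chi k'(x)=\partial_ty,\qquad\partial_tx=-\partial_sy,\qquad y=0\text{ on }\partial Z.
\end{equation}
For discs this holds wherever $(x,y)\notin Q_0$. Since chords lie in fibers of $\pi$, in all cases $\partial_ty\to0$ uniformly as $s\to\pm\infty$.

\begin{lemma}\label{lem:stokes}
Let $w,\eta:Z\to\R$ and $\lambda:\R\to(0,\infty)$ be smooth, with $\partial_t\eta\to0$ uniformly as $s\to\pm\infty$. Suppose that for some $c\in\R$ the set $\Omega=\{w>c\}$ is non-empty, that $\eta=0$ on $\Omega\cap\partial Z$, and that
\begin{equation}\label{eq:cr}
\partial_sw=\lambda(s)\,\partial_t\eta,\qquad\partial_tw=-\lambda(s)\,\partial_s\eta
\end{equation}
on $\Omega$. Then $w$ is constant and $\eta\equiv0$ on $Z$.
\end{lemma}
\begin{proof}
Take a smooth bounded function $F$ with $F=0$ on $(-\infty,c]$ and $F'>0$ on $(c,\infty)$. The form $F(w)\,d\eta$ restricts to zero on $\partial Z$, and its integral over $\{s\}\times[0,1]$ tends to zero as $s\to\pm\infty$. By Stokes' theorem,
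\[
0=\int_ZF'(w)\,dw\wedge d\eta=\int_\Omega F'(w)\,\lambda^{-1}|\nabla w|^2\,ds\,dt.
\]
Hence $F(w)$ is constant on $Z$, and this constant is positive. So $\Omega=Z$ and $w$ is constant. By \eqref{eq:cr} and the boundary condition, $\eta\equiv0$.
\end{proof}

\begin{lemma}\label{lem:confine}
Discs, Floer strips and PSS strips have the following properties.
\begin{enumerate}[\upshape(a)]
\item All satisfy $|y|\le R$. Those which avoid $Q\times M$ satisfy $y\equiv0$.
\item A disc which meets $\{|x|>r\}$ lies in a fiber of $\pi$.
\item A Floer or PSS strip with $x(-\infty)\le q$ satisfies $p\le x\le q$.
\item A Floer or PSS strip with $x(-\infty)=q$ lies over $q$. One with $x(+\infty)=p$ lies over $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Where \eqref{eq:plane} holds we have $\Delta y+\chi k''(x)\partial_sy=0$. Apply the maximum principle on $\{|y|>R\}$, which is relatively compact in the interior of $Z$. If $u$ avoids $Q\times M$, apply it on all of $Z$.

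(b) Apply Lemma \ref{lem:stokes} to $(w,\eta)=\pm(x,y)$ with $\lambda=1$ and $c=r$.

For the remaining claims put
\[
\kappa(s)=\exp\Big(\theta\int_0^s\chi\Big),\qquad w_+=\kappa\,(x-q),\qquad w_-=\kappa^{-1}(p-x).
\]
The function $\kappa$ is non-decreasing and $\kappa(0)=1$. By (i) and \eqref{eq:plane}, the pair $(w_\pm,\pm y)$ satisfies \eqref{eq:cr} with $\lambda=\kappa^{\pm1}$ wherever $\pm x>R$.

(c) By Lemma \ref{lem:stokes} with $c=0$, each of $w_\pm$ is either nowhere positive or a positive constant. If $w_+$ were a positive constant, then $x\ge q+w_+$ for $s\le0$, contrary to the hypothesis. If $w_-$ were, then $x\le p-w_-$ for $s\ge0$, whereas $x(+\infty)\in\{p,q\}$.

(d) Suppose that $x(-\infty)=q$, and choose $s_0$ such that $x>R$ for $s\le s_0$. At a point with $x\le R$ we have $s>s_0$, and therefore
\[
w_+\le c:=\kappa(s_0)(R-q)<0.
\]
Thus $x>R$ on $\{w_+>c\}$. This set is non-empty, because $w_+\to0$ as $s\to-\infty$. Lemma \ref{lem:stokes} now gives $w_+\equiv0$ and $y\equiv0$. If $x(+\infty)=p$, choose $s_0$ such that $x<-R$ for $s\ge s_0$, and argue in the same way with $w_-$ and $c=\kappa(s_0)^{-1}(p+R)$.
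\end{proof}

The fibers over $p$, $p'$ and $q$ are invariant under the gradient flow. Together with (b) this shows:
\begin{equation}\label{eq:walls}
\text{a string of pearls which meets one of these three fibers lies in it.}
\end{equation}
Here the critical points to which a string converges do not count as points of the string.

\begin{proposition}\label{prop:reg}
All trajectories for $(V,\tilde H)$ lie in a fixed compact set, and generic data of the above form are regular. Consequently the conclusions of Theorem \ref{thm:std} hold for $(V,\tilde H)$.
\end{proposition}
\begin{proof}
By \eqref{eq:walls}, strings of pearls stay in $\{x\le q\}$. Hence (c) applies to the strip of every trajectory. A string which enters $\{x<p\}$ remains there, so it reaches neither a critical point nor such a strip. By (a), all trajectories therefore project into $[p,q]\times[-R,R]$.

Call a curve or trajectory \emph{outer} if it projects into one of the rays $\{\pm x\ge R,\ y=0\}$. We claim that outer trajectories are automatically regular. Along an outer curve, the linearization of \eqref{eq:floer} is the direct sum of the linearization in $M$ and the operator
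\[
D_\pm(\xi,\eta)=(\partial_s\xi\pm\theta\chi\xi-\partial_t\eta,\ \partial_s\eta+\partial_t\xi),\qquad\eta|_{\partial Z}=0.
\]
An end with $\chi=0$ is regarded as a boundary point of the domain, so $(\xi,\eta)$ may have a non-zero limit there. At an end with $\chi=1$ it must decay. Lemma \ref{lem:stokes}, with $w=\kappa^{\pm1}\xi$, shows that every element of $\ker D_\pm$ is a multiple of $(\kappa^{\mp1},0)$. If $(\xi,-\eta)$ is orthogonal to the image of $D_\pm$, integration by parts gives $D_\mp(\xi,\eta)=0$ and $\eta|_{\partial Z}=0$. It is therefore a multiple of $(\kappa^{\pm1},0)$. But elements of the cokernel are one-forms on the domain, so in the coordinates $(s,t)$ they decay at ends of both types. Since $\kappa$ is positive and monotone, the multiple is zero. Thus $D_\pm$ is onto.

In particular, an outer disc can be translated freely in $x$, and the value $x(-\infty)$ of a PSS strip over the right ray can be varied freely. The planar part of the incidence conditions of an outer trajectory therefore asks that an unstable manifold of $\sigma$ be transverse in $\R$ to one of the following:
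\begin{itemize}
\item a stable manifold of $\sigma$, for a pearly trajectory;
\item a submersion, for a PSS trajectory over the right ray;
\item the point $p$, for a PSS trajectory over the left ray.
\end{itemize}
The first two conditions always hold. So does the third, since the unstable manifold is then that of the maximum $p$, which is open. The linearized problem for the whole trajectory is block triangular. One diagonal block is the planar problem, which we have just shown to be surjective. The other is the problem for the projected trajectory in $M$, whose virtual dimension is no larger, and which is regular by the choice of data. This proves the claim.

By \eqref{eq:walls}, a pearly trajectory which is not outer is a trajectory of $QC(V,\partial V)$, so it is regular. If the strip of a PSS trajectory is outer, then so is its string, by (b) and because the negative gradient points into $Q$ along $\{|x|=R\}$. By (a), every remaining trajectory thus contains a strip which meets $Q\times M$. There the almost complex structure is unconstrained, and the usual Sard--Smale argument \cite{FHS,BC07} applies. Generically it makes these strips regular, and makes their evaluation at $-\infty$, in the PSS case, transverse to the endpoints of strings.
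\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}\label{sec:proof}
We choose $h$, and then write $d$, $\partial$ and $P$ for $(V,\tilde H)$ as matrices.

\medskip\noindent
\textit{Step 1: The function $h$.} We find $R$ and $h$ satisfying (i), (ii) and
\begin{equation}\label{eq:drop}
k(p)-k(q)<\Sh(V)+\epsilon.
\end{equation}
Choose a smooth function $\rho>0$ on $\R^2$ such that $\rho-1$ has compact support in $U$, has integral zero over each component of $U$, and
\[
\int_{Q_0}\rho\,dx\,dy<\Sh(V)+\epsilon.
\]
To do so, make $\rho$ very small on most of $U\cap Q_0$ and put the missing mass outside $Q_0$. This is possible because the components of $U$ are unbounded. Moser's theorem \cite{Mos}, applied in each component, gives a diffeomorphism $g$ with compact support in $U$ such that $g^*(\rho\,dx\wedge dy)=dx\wedge dy$. Note that $g$ fixes $\pi(V)$ pointwise. Take $R>r$ so large that $Q$ contains the support of $g$.

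Let $\beta(x)=\int_{-r}^r\rho(x,y)\,dy$. Since $\int_{-r}^r\beta<\Sh(V)+\epsilon$, for small $\theta$ there is a function $k\in C^\infty(\R)$ which has the form required in (i), satisfies \eqref{eq:drop}, and has
\[
k'<0\ \text{ on }(p,q),\qquad k'<-\beta\ \text{ on }[-r,r].
\]
Regard $k$ as a function on $\R^2$ and set $h=k\circ g$. Then (i) holds.

The map $g$ conjugates the flow of $h$ to the Hamiltonian flow of $k$ for the form $\rho\,dx\wedge dy$, which is given by $\dot x=0$, $\rho\dot y=k'(x)$. A time-one orbit of $X_h$ joining two points of $\pi(V)$ therefore runs from some $(x,y_0)$ to some $(x,y_1)$, with
\[
\int_{y_0}^{y_1}\rho(x,y)\,dy=k'(x).
\]
For $|x|\le r$ this is impossible, since the left side has absolute value at most $\beta(x)$. For $|x|>r$ we have $y_0=y_1=0$, so $k'(x)=0$ and $x\in\{p,q\}$. This proves (ii). We now fix regular data as in Proposition \ref{prop:reg}.

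\medskip\noindent
\textit{Step 2: The pearl differential.} Our pearl complex is $QC(V,\partial V)\oplus QC(L')$, where the second summand is generated by the critical points over $q$. We claim that
\[
d=\begin{pmatrix}d_V&0\\ j'&d_{L'}\end{pmatrix}.
\]
As $q$ is a minimum of $\sigma$, a string which starts over $q$ lies over $q$. This gives the second column. By \eqref{eq:walls}, any other pearly trajectory which ends over $q$ starts over $p'$ and projects into $(p',q)\times\{0\}$. If it is rigid, its projection to $M$ is a pearly trajectory of $L'$ of virtual dimension $-1$, hence constant. So from each critical point over $p'$ there is exactly one such trajectory, namely the gradient line of $\sigma$ leading to the same point of $L'$ over $q$. This gives the entry $j'$.

\medskip\noindent
\textit{Step 3: The Floer differential.} Write $CF(\tilde H:V)=C\oplus C'$, where $C$ and $C'$ are spanned by the generators over $p$ and $q$ respectively. By Lemma \ref{lem:confine}(d),
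\[
\partial=\begin{pmatrix}\partial_C&0\\ \psi&\partial_{C'}\end{pmatrix},
\]
where the diagonal entries count Floer strips of $H$ in $M$ with boundary on $L$ and $L'$. The equation $\partial^2=0$ says that $\psi$ is a chain map.

The generators of $C$ whose chords are contractible relative to $L$ span $CF(H:L)$. A strip in $M$ cannot join such a chord to a non-contractible one, so $CF(H:L)$ is a direct summand of the complex $C$. Likewise, discarding the other generators of $C'$ defines a chain map $\pr:C'\to CF(H:L')$. Put
\[
\Psi=\pr\circ\,\psi|_{CF(H:L)}.
\]
Placing a generator over $p$ or $q$ adds $k(p)$ or $k(q)$ to its action. Since $\partial$ decreases action, $\Psi$ raises action by at most $k(p)-k(q)$, which is less than $\Sh(V)+\epsilon$ by \eqref{eq:drop}.

\medskip\noindent
\textit{Step 4: The PSS map.} If a PSS trajectory ends over $p$, then its strip lies over $p$ by Lemma \ref{lem:confine}(d), and so does its string by \eqref{eq:walls}. If it starts over $q$, then its string lies over $q$, and so does its strip by Lemma \ref{lem:confine}(d). These are exactly the PSS trajectories of $L$ and of $L'$, so
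\[
P=\begin{pmatrix}P_L\,j&0\\ T&P_{L'}\end{pmatrix}
\]
for some linear map $T$. The lower left entry of the equation $\partial P=Pd$ reads
\[
\psi\,P_L\,j+\partial_{C'}\,T=T\,d_V+P_{L'}\,j'.
\]
After applying $\pr$, this says that $\Psi P_Lj$ and $P_{L'}j'$ are chain homotopic. Hence $\Psi_*\circ\PSS_L\circ\,j_*=\PSS_{L'}\circ\,j'_*$. Since $\Phi_V=j'_*\circ j_*^{-1}$, the proposition follows. \qed

\end{document}
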